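# The topology of the approximately inner automorphism group of a von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that the approximately inner automorphism group $\overline{\mathrm{Int}}(M)$ of a strongly stable von Neumann algebra with separable predual is contractible. We determine this group up to homeomorphism for every von Neumann algebra with separable predual. It is contractible if and only if $M$ has no full factor other than $\mathbb C$ as a direct summand. In that case it is trivial or homeomorphic to $\ell_2$, and the map $\mathrm{Aut}(M)\to\mathrm{Aut}(M)/\overline{\mathrm{Int}}(M)$ has a continuous cross section. We also show that the unitary group of every II₁ factor is homeomorphic to $\ell_2$, which strengthens Jekel's contractibility theorem.

## 1. Introduction

All von Neumann algebras, apart from ultrapowers, have separable predual. The unitary group $U(M)$ carries the strong topology. The group $\mathrm{Aut}(M)$ carries the u-topology, that is, pointwise norm convergence on $M_*$. Both are Polish groups.

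A factor is *full* if its inner automorphism group $\mathrm{Int}(M)$ is closed. Type I factors are full, a II₁ factor is non-full exactly when it has property Γ, and type III₀ factors are never full [C1].

### Previous results

Popa and Takesaki [PT] studied the contractibility of unitary and automorphism groups of factors. The strongest results we know are the following.

* **Ozawa** [O, Theorem A]: $\overline{\mathrm{Int}}(M)$ is contractible if $M$ is strongly stable, meaning $M\cong M\bar\otimes R$ with $R$ the hyperfinite II₁ factor. In particular, the automorphism group of the injective III₁ factor is contractible.
* **Jekel** [J]: $U(M)$ is contractible for every II₁ factor, and hence whenever $M$ has no finite-dimensional direct summand. It follows that $\mathrm{Int}(M)$ has the weak homotopy type of $K(\mathbb Z,2)$ for an infinite-dimensional full factor; compare [O, Remark 8].

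These results leave open the homotopy type of $\overline{\mathrm{Int}}(M)$ for factors that are neither full nor strongly stable. Such II₁ factors go back to Dixmier and Lance [DL]. The results also do not determine the homeomorphism types of the groups.

### New results

Write
$$M=M_0\oplus\bigoplus_{i\in I}M_i,$$
where the $M_i$ are full factors and $M_0$, possibly zero, has no full factor as a direct summand. Let $\nu_n$ be the number of $M_i$ isomorphic to $\mathbb M_n(\mathbb C)$, and let $\nu_\infty$ be the number of infinite-dimensional $M_i$. These numbers may be countably infinite. Let $\mathbb P$ be the projective space of the separable infinite-dimensional complex Hilbert space.

**Theorem A.** *For every $M$, the group $\overline{\mathrm{Int}}(M)$ is homeomorphic to*
$$E\times\mathbb P^{\nu_\infty}\times\prod_{n\ge2}PU(n)^{\nu_n},$$
*where $E=\ell_2$ if $M_0$ is nonabelian and $E$ is a point otherwise. In particular, the following are equivalent:*

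1. *$\overline{\mathrm{Int}}(M)$ is contractible;*
2. *its homotopy groups $\pi_1$ and $\pi_2$ vanish;*
3. *$M$ has no full factor other than $\mathbb C$ as a direct summand;*
4. *$\overline{\mathrm{Int}}(M)$ is trivial or homeomorphic to $\ell_2$.*

Thus $\overline{\mathrm{Int}}(M)$ is homeomorphic to $\ell_2$ for every non-full factor. A II₁ factor has property Γ if and only if this group is contractible.

**Theorem B.** *If $M\ne0$ has no finite-dimensional direct summand, then $U(M)$ is homeomorphic to $\ell_2$.*

**Theorem C.** *If $M$ satisfies the equivalent conditions of Theorem A, then the quotient map $\mathrm{Aut}(M)\to\mathrm{Aut}(M)/\overline{\mathrm{Int}}(M)$ has a continuous cross section. Consequently it is a trivial principal bundle and a homotopy equivalence.*

**Corollary D.** *Let $M$ be an injective factor not of type I. Then $\mathrm{Aut}(M)$ is homeomorphic to*

* *$\ell_2$ in types II₁, II$_\infty$ and III₁;*
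* *$\ell_2\times\mathbb T$ in type III$_\lambda$, $0<\lambda<1$;*
* *$\ell_2\times\mathrm{Aut}(F^M)$ in type III₀, where $\mathrm{Aut}(F^M)$ is the Polish group of automorphisms of the flow of weights.*

Theorem A replaces Ozawa's hypothesis by a necessary and sufficient one, and it strengthens his conclusion even for strongly stable algebras. The substantial new case of Theorem B is that of an arbitrary II₁ factor. Theorem C needs no dimension or local contractibility assumption on the quotient.

### Method and credit

We embed each group in $B(\mathcal H)$ and approximate convex combinations of its elements, continuously and in the weak operator topology, by elements of the group. Dugundji's extension method [Du] then shows that the group is an absolute retract.

For automorphisms we use an asymptotic version of Ozawa's unitaries $\sum u_j\otimes p_j$ [O, Lemma 6]. A single centralizing path of unitaries replaces the tensor factor $R$. For unitary groups we use operator Möbius transformations, as in Harris's proof of the Russo–Dye theorem [Har]. We apply them to a path of unitaries built from Popa's free independence theorem. The idea of building such a path is Jekel's [J]. Theorem C is a two-sided variant of Michael's method of successive approximation [Mic].

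## 2. Preliminaries

Represent $M$ in standard form on $\mathcal H$, with conjugation $J$, and write $\xi x=Jx^*J\xi$. By [Haa], the canonical implementation identifies the topological group $\mathrm{Aut}(M)$ with a closed subgroup of $U(\mathcal H)$, in such a way that
$$(\mathrm{Ad}\,u)\xi=u\xi u^*.$$
We use this identification throughout.

"Weakly" and "strongly" refer to the operator topologies, which coincide on $U(\mathcal H)$. Fix a dense sequence $(\xi_k)_{k\ge1}$ in the unit ball of $\mathcal H$. The norm
$$|T|_w=\sum_{k,l}2^{-k-l}|\langle T\xi_k,\xi_l\rangle|$$
induces the weak topology on bounded subsets of $B(\mathcal H)$.

A metrizable space $Y$ is an *absolute retract* (AR) if and only if every continuous map into $Y$ from a closed subset of a metrizable space extends to the whole space. Requiring only an extension to a neighbourhood gives the *absolute neighbourhood retracts* (ANRs). We use the following classical results.

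**(T1)** ARs are contractible, and countable products of ARs are ARs. Open subsets and retracts of ANRs are ANRs. A separable metrizable space covered by open ANRs is an ANR [Han]. A separable ANR has the homotopy type of a CW complex [Mil].

**(T2)** A Polish group that is an ANR is either a finite-dimensional Lie group or an $\ell_2$-manifold [DT].

**(T3)** Homotopy equivalent separable metrizable $\ell_2$-manifolds are homeomorphic [HS].

A contractible Lie group has trivial maximal compact subgroup, so it is torsion-free. Hence (T2) and (T3) give:

**(T4)** A Polish group that is an AR and has an element of order two is homeomorphic to $\ell_2$.

**Lemma 2.1.** *Let $X$ be metrizable and $S\subset X\times[0,\infty)$. Suppose each point of $X$ has an open neighbourhood $V$ such that $V\times[T_V,\infty)\subset S$ for some $T_V\ge0$. Then $S$ contains the graph of a continuous function $t:X\to[0,\infty)$.*

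*Proof.* Take a locally finite partition of unity $(\eta_V)$ subordinate to these neighbourhoods, and put $t=\sum_VT_V\eta_V$. For each $x$ there is some $V\ni x$ with $t(x)\ge T_V$. ∎

Let $\Delta_N$ be the simplex of probability vectors $\lambda=(\lambda_j)_{j\ge1}$ supported in $\{1,\dots,N\}$, and let $\Delta=\bigcup_N\Delta_N$. We call a map on $\Delta\times[0,\infty)$ continuous if it is continuous on each $\Delta_N\times[0,\infty)$.

**Lemma 2.2.** *Let $Y$ be a subset of a normed space, and let $(y_j)$ be a sequence in that space whose closure contains $Y$. Suppose there is a continuous map $\Psi:\Delta\times[0,\infty)\to Y$ such that*
$$\Psi(\lambda,t)\to\sum_j\lambda_jy_j\qquad(t\to\infty)$$
*uniformly on each $\Delta_N$. Then $Y$ is an AR.*

*Proof.* Let $A$ be a nonempty closed subset of a metric space $(X,\rho)$, and let $f:A\to Y$ be continuous. Put $r(x)=\rho(x,A)$. Choose a locally finite partition of unity $(\chi_i)$ on $X\setminus A$ subordinate to balls $B(x_i,r(x_i)/2)$, where $x_i\notin A$. Choose $a_i\in A$ and integers $j(i)$ with
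$$\rho(a_i,x_i)<2r(x_i),\qquad \|y_{j(i)}-f(a_i)\|<r(x_i).$$
For $x\notin A$, put
$$\lambda_j(x)=\sum_{i:\,j(i)=j}\chi_i(x),\qquad g(x)=\sum_j\lambda_j(x)y_j.$$

If $a\in A$ and $\chi_i(x)>0$, then $r(x_i)\le2\rho(x,a)$ and $\rho(a_i,a)\le6\rho(x,a)$. Hence $g(x)\to f(a)$ as $x\to a$ with $x\notin A$.

Locally on $X\setminus A$, the map $\lambda$ is continuous into some $\Delta_N$, and $r$ is bounded away from zero. Lemma 2.1 therefore gives a continuous function $t$ on $X\setminus A$ with
$$\|\Psi(\lambda(x),t(x))-g(x)\|<r(x).$$
The map equal to $f$ on $A$ and to $\Psi(\lambda(x),t(x))$ off $A$ is a continuous extension of $f$ with values in $Y$. ∎

## 3. Centralizing Haar paths

For sequences of vectors, $\approx$ means that the difference tends to zero in norm. Call a bounded sequence $(x_n)$ in $M$ *centralizing* if $x_n\xi\approx\xi x_n$ for all $\xi\in\mathcal H$. A sequence of unitaries $(u_n)$ is centralizing exactly when $\mathrm{Ad}\,u_n\to\mathrm{id}$.

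The centralizing sequences form a unital C\*-subalgebra of $\ell^\infty(\mathbb N,M)$. Indeed, $x_ny_n\xi\approx x_n\xi y_n\approx\xi x_ny_n$, and adjoints are handled by applying $J$. For $a\in M$ we also have $x_na\xi\approx a\xi x_n\approx ax_n\xi$. By induction on $k$, it follows that
$$[x_n,a]\to0\quad\text{and}\quad (ax_n)^k-x_n^ka^k\to0\quad\text{strongly}.\tag{3.1}$$

A *Haar sequence* is a centralizing sequence of unitaries $(w_n)$ such that $w_n^k\to0$ weakly for every $k\ge1$. A *Haar path* is a norm-continuous path $(v_t)_{t\ge0}$ in $U(M)$ such that $(v_{t_n})$ is a Haar sequence whenever $t_n\to\infty$.

The next lemma is an asymptotic relative of [O, Lemma 4]. Unspecified integrals over $\mathbb T$ use normalized Haar measure.

**Lemma 3.1.** *Let $(w_n)$ be a Haar sequence and $F\subset\mathbb T$ a finite set. Let $f_n$ be uniformly bounded Borel functions on $\mathbb T$ that converge locally uniformly on $\mathbb T\setminus F$ to a continuous function $f$ on $\mathbb T\setminus F$. Then $(f_n(w_n))$ is centralizing and converges weakly to $\int f$.*

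*Proof.* For $g\in C(\mathbb T)$, approximation by trigonometric polynomials shows that $(g(w_n))$ is centralizing and converges weakly to $\int g$.

Let $|f_n|\le C$ and $\varepsilon>0$. Choose a continuous $\chi:\mathbb T\to[0,1]$ that equals $1$ near $F$ and satisfies $\int\chi^2<\varepsilon^2$. Then $g=(1-\chi)f$ extends continuously to $\mathbb T$, and $(1-\chi)f_n\to g$ uniformly. Therefore
$$\limsup_n\|(f_n-g)(w_n)\xi\|\le C\lim_n\|\chi(w_n)\xi\|\le C\varepsilon\|\xi\|.$$
Applying this to the conjugate functions and to $J\xi$ gives the same bound for $\xi\,(f_n-g)(w_n)$. Also $|\int f-\int g|\le C\varepsilon$. Both assertions follow on letting $\varepsilon\to0$. ∎

**Proposition 3.2.** *If $M$ has no full factor as a direct summand, then $M$ has a Haar path.*

*Proof.* **Step 1: a Haar sequence exists.** This is essentially Connes's observation that the asymptotic centralizer of a non-full factor is diffuse [C1]. We include a proof.

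A direct sum of Haar sequences is a Haar sequence. So we may assume that $M$ has diffuse centre or is a non-full factor. In the first case, identify the centre with $L^\infty(\mathbb T)$ and take $w_n(z)=z^n$.

Let $M$ be a non-full factor. The continuous injective homomorphism $U(M)/\mathbb T\to\mathrm{Aut}(M)$ is not a topological embedding, since otherwise its image would be a Polish subgroup and hence closed. So there is a centralizing sequence of unitaries $(u_n)$ whose classes stay outside some neighbourhood of the identity of $U(M)/\mathbb T$.

Pass to a subsequence along which every power $u_n^k$ converges weakly. The limits are scalars by (3.1). Thus there is a probability measure $\mu$ on $\mathbb T$ such that $g(u_n)\to\int g\,d\mu$ weakly for all $g\in C(\mathbb T)$. It is not a point mass, since otherwise $u_n$ would converge to a scalar unitary. Choose a real $g\in C(\mathbb T)$ taking both values $0$ and $1$ on the support of $\mu$. Since $e^{ik}\ne1$, we have
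$$\Big|\int e^{ikg}\,d\mu\Big|<1\qquad(k\ge1).\tag{3.2}$$

Let $B$ be the unit ball of $M$ with the weak topology. Let $K$ be the set of scalar sequences $c=(c_k)_{k\ge1}$ for which $(\mathrm{id},(c_k1)_k)$ belongs to the closure of
$$\{(\mathrm{Ad}\,u,(u^k)_{k\ge1}):u\in U(M)\}$$
in the metrizable space $\mathrm{Aut}(M)\times B^{\mathbb N}$. The set $K$ is closed under pointwise limits. It is also closed under pointwise products. Indeed, if sequences of unitaries $(x_m)$ and $(y_n)$ witness $c,c'\in K$, then (3.1) gives
$$\lim_m\lim_n\mathrm{Ad}(x_my_n)=\mathrm{id},\qquad \lim_m\lim_n(x_my_n)^k=c_kc_k'.$$

The unitaries $e^{ig(u_n)}$ show that $(\int e^{ikg}d\mu)_k\in K$. By (3.2), the powers of this element tend pointwise to zero. Thus $0\in K$, which means that a Haar sequence $(w_n)$ exists.

**Step 2: interpolation.** For a unitary $w$ and real $s$, put $w^s=e^{is\arg w}$, with $\arg$ taking values in $(-\pi,\pi]$. Put
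$$\kappa(s)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{is\theta}\,d\theta.$$
For fixed $\xi\in\mathcal H$, $u\in U(M)$ and $k\ge1$, we have
$$\sup_{s\in[0,1]}\|w_n^s\xi-\xi w_n^s\|\to0,\qquad
\sup_{r,s\in[0,1]}\big|(u^rw_n^s)^k-\kappa(ks)u^{kr}\big|_w\to0.\tag{3.3}$$
By compactness, it suffices to check this along subsequences with convergent parameters $(r_n,s_n)$. There it follows from Lemma 3.1, from (3.1), and from norm continuity of $r\mapsto u^r$.

After passing to a subsequence, we may therefore assume that
$$\big|(w_n^rw_{n+1}^s)^k-\kappa(ks)w_n^{kr}\big|_w<1/n\qquad(1\le k\le n,\ r,s\in[0,1]).$$
For $t\in[n-1,n]$, let $v_t=w_n^rw_{n+1}^s$, where $(r,s)$ runs along the broken line
$$(1,0)\to(1,1)\to(0,1).$$
This defines a norm-continuous path, and $\mathrm{Ad}\,v_t\to\mathrm{id}$ by (3.3). On the first leg, $\kappa(ks)w_n^{kr}=\kappa(ks)w_n^k$ tends weakly to zero, uniformly in $s$. On the second leg it equals zero, because $\kappa(k)=0$. Hence $v_t^k\to0$ weakly for every $k\ge1$. ∎

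## 4. Mixing inner automorphisms

**Proposition 4.1.** *Suppose that $M$ has no full factor as a direct summand. To each sequence $\mathbf h=(h_j)_{j\ge1}$ in $\mathrm{Int}(M)\subset U(\mathcal H)$ one can assign a continuous map*
$$m_{\mathbf h}:\Delta\times[0,\infty)\to\mathrm{Int}(M)$$
*so that the following holds. For all $\mathbf h,\mathbf h'$ and all $\xi,\eta\in\mathcal H$, as $t\to\infty$,*
$$\langle m_{\mathbf h}(\lambda,t)\xi,\eta\rangle\to\sum_j\lambda_j\langle h_j\xi,\eta\rangle,\tag{4.1}$$
$$\langle m_{\mathbf h}(\lambda,t)\xi,m_{\mathbf h'}(\lambda,t)\eta\rangle\to\sum_j\lambda_j\langle h_j\xi,h_j'\eta\rangle,\tag{4.2}$$
*uniformly on each $\Delta_N$.*

*Proof.* Fix a Haar path $(v_t)$. For $\lambda\in\Delta$, partition the circle into the arcs
$$A_j(\lambda)=\Big\{e^{2\pi i\theta}:\sum_{l<j}\lambda_l\le\theta<\sum_{l\le j}\lambda_l\Big\}.$$
Let $f_j^{\lambda,t}(z)$ be the average of $1_{A_j(\lambda)}$ over the arc of length $1/(1+t)$ centred at $z$. The map $(\lambda,t)\mapsto f_j^{\lambda,t}\in C(\mathbb T)$ is norm-continuous. Hence
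$$e_j=e_j(\lambda,t)=f_j^{\lambda,t}(v_t)$$
is a positive contraction depending norm-continuously on $(\lambda,t)$. Moreover $\sum_je_j=1$, and $e_j=0$ if $\lambda_j=0$. These elements do not depend on $\mathbf h$.

Write $h_j=\mathrm{Ad}\,u_j$ and $u_j=e^{ib_j}$, with $b_j\in M$ self-adjoint. Define
$$b=\sum_je_jb_je_j,\qquad u=e^{ib},\qquad m_{\mathbf h}(\lambda,t)=\mathrm{Ad}\,u.$$
This map is continuous.

By compactness, it suffices to prove (4.1) and (4.2) along sequences $\lambda^{(n)}\to\lambda$ in $\Delta_N$ and $t_n\to\infty$. We suppress $n$ from the notation. The functions $f_j^{\lambda^{(n)},t_n}$ converge to $1_{A_j(\lambda)}$ locally uniformly away from the endpoints of the arcs. Apply Lemma 3.1 to $f_j$ and to $(f_jf_l-\delta_{jl}f_j)^2$. It shows that each sequence $e_j$ is centralizing, and that
$$e_j\to\lambda_j\ \text{ weakly},\qquad e_je_l-\delta_{jl}e_j\to0\ \text{ strongly}.\tag{4.3}$$

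For fixed vectors $\eta_1,\dots,\eta_N$, (3.1) and (4.3) give
$$b\sum_le_l\eta_l\approx\sum_je_jb_je_j\eta_j\approx\sum_je_j^2b_j\eta_j\approx\sum_je_jb_j\eta_j.$$
The elements $b$ are uniformly bounded. We may therefore iterate this relation and sum the exponential series, obtaining
$$u\sum_je_j\eta_j\approx\sum_je_ju_j\eta_j.\tag{4.4}$$
Take every $\eta_j$ equal to $J\xi$ and apply $J$. Since the $e_j$ are centralizing, we get
$$\xi u^*\approx\sum_j(\xi u_j^*)e_j\approx\sum_je_j(\xi u_j^*).$$
A second application of (4.4), now with $\eta_j=\xi u_j^*$, gives
$$m_{\mathbf h}\,\xi=u\xi u^*\approx\sum_je_j(u_j\xi u_j^*)=\sum_je_jh_j\xi.$$
Both limits now follow by taking inner products and using (4.3). ∎

**Corollary 4.2.** *If $M$ has no full factor as a direct summand, then $\overline{\mathrm{Int}}(M)$ is an AR, and in particular is contractible. The same holds for $\mathrm{Int}(M)$ in the u-topology.*

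*Proof.* Choose a dense sequence $\mathbf h$ in $\mathrm{Int}(M)$. By (4.1), Lemma 2.2 applies in $(B(\mathcal H),|\cdot|_w)$ with $y_j=h_j$ and $\Psi=m_{\mathbf h}$. ∎

## 5. Unitary groups

**Lemma 5.1.** *Suppose there are a weakly dense \*-subalgebra $\mathcal A\subset M$ and a strongly continuous path $(v_t)_{t\ge0}$ in $U(M)$ such that*
$$v_t(av_t)^k\to0\quad\text{weakly as }t\to\infty\qquad(a\in\mathcal A,\ k\ge0).\tag{5.1}$$
*Then $U(M)$ is an AR.*

*Proof.* For $\|a\|<1$, put $D_a=(1-a^*a)^{1/2}$. For $v\in U(M)$, consider the invertible element
$$\Phi_a(v)=D_{a^*}^{-1}(a+v)(1+a^*v)^{-1}D_a.$$
Put $S=(1-aa^*)^{-1}$ and $T=(1-a^*a)^{-1}$. The identities $Sa=aT$, $a^*Sa=T-1$ and $aTa^*=S-1$ give
$$(a+v)^*S(a+v)=(1+a^*v)^*T(1+a^*v).$$
Hence $\Phi_a(v)^*\Phi_a(v)=1$, so $\Phi_a(v)$ is unitary. Since $a+v=a(1+a^*v)+(1-aa^*)v$ and $aD_a=D_{a^*}a$, we also have
$$\Phi_a(v)=a+\sum_{k\ge0}(-1)^kD_{a^*}\,v(a^*v)^k\,D_a.\tag{5.2}$$

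By Kaplansky's density theorem, choose a sequence $(y_j)$ in $\mathcal A$, with $\|y_j\|<1$, that is weakly dense in the unit ball of $M$. Put
$$a(\lambda)=\sum_j\lambda_jy_j,\qquad \Psi(\lambda,t)=\Phi_{a(\lambda)}(v_t).$$
On $\Delta_N$ we have $\|a(\lambda)\|\le\max_{j\le N}\|y_j\|<1$, so (5.2) converges uniformly in norm. It follows that $\Psi$ is continuous, and that the maps $\Psi(\cdot,t)$ are norm-equicontinuous on $\Delta_N$.

By (5.1) and (5.2), $\Psi(\lambda,t)\to a(\lambda)$ weakly for each $\lambda$. Equicontinuity makes this convergence uniform on $\Delta_N$. Now apply Lemma 2.2. ∎

**Lemma 5.2.** *Every II₁ factor $M$ satisfies the hypothesis of Lemma 5.1, with $\mathcal A=M$.*

*Proof.* Let $\tau$ be the trace. Call
$$P(v)=\tau(a_1va_2v\cdots a_kv),\qquad k\ge1,\quad a_j\in M,\quad\|a_j\|\le1,$$
a *monomial* of degree $k$ in the unitary $v$. With respect to $\|\cdot\|_2$, it is $k$-Lipschitz in $v$ and $1$-Lipschitz in each coefficient. So there is a sequence $P_1,P_2,\dots$ of monomials that is dense among all monomials for uniform convergence on $U(M)$. It suffices to find a path with $P_j(v_t)\to0$ for every $j$.

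Popa's theorem [P] provides a Haar unitary $w$ in the tracial ultrapower $M^\omega$ that is freely independent from $M$. For $\zeta\in\mathbb T$, the element $\zeta w$ is also a Haar unitary free from $M$. Thus $P(w)=P(\zeta w)=\zeta^kP(w)$, and so $P(w)=0$. Lifting $w$ and passing to a subsequence, we obtain $w_n\in U(M)$ with
$$P(w_n)\to0\quad\text{for every monomial }P.\tag{5.3}$$

Fix $u\in U(M)$. The unitaries $u^*w_n$ have countably many eigenvalues altogether. We can therefore choose $\zeta\in\mathbb T$ so that no $z_n=\zeta u^*w_n$ has eigenvalue $-1$. Define functions $\beta_s:\mathbb T\to\mathbb T$ by $\beta_1=1$ and
$$\beta_s(z)=\frac{z+s}{1+sz}=s+(1-s^2)\sum_{l\ge0}(-s)^lz^{l+1}\qquad(0\le s<1).$$
By dominated convergence, $\gamma_n(s)=u\beta_s(z_n)$ is a strongly continuous path of unitaries, with $\gamma_n(0)=\zeta w_n$ and $\gamma_n(1)=u$. We claim that, for each monomial $P$ of degree $k$,
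$$\sup_{s\in[0,1]}|P(\gamma_n(s))-s^kP(u)|\to0.\tag{5.4}$$

Fix $s_0<1$. For $s\le s_0$, substitute the series for $\beta_s$ into $P(\gamma_n(s))$. The resulting series converges absolutely, uniformly in $n$ and $s\le s_0$. Its constant term is $s^kP(u)$. Every other term contains $w_n$ and does not contain $w_n^*$. By cyclicity of the trace, each such term is a scalar multiple of a fixed monomial evaluated at $w_n$. Hence (5.3) gives uniform convergence on $[0,s_0]$. The same argument gives $\tau(\beta_{s_0}(z_n))\to s_0$.

For the remaining values of $s$, observe that
$$|\beta_s(z)-1|^2=\frac{|z-1|^2}{1+s(1-s)^{-2}|1+z|^2}$$
is nonincreasing in $s\in[0,1)$. Therefore, for $s\in[s_0,1]$,
$$|P(\gamma_n(s))-s^kP(u)|\le k\|\beta_{s_0}(z_n)-1\|_2+1-s_0^k.$$
The right side tends to $k\sqrt{2-2s_0}+1-s_0^k$. Letting $s_0\to1$ proves (5.4).

We now construct unitaries $u_m$ with $|P_j(u_m)|<1/m$ for $j\le m$. Choose $u_1$ using (5.3). Given $u_m$, apply the preceding construction to $u=u_m$, and put $u_{m+1}=\zeta w_n$ for a large $n$. By (5.3), $u_{m+1}$ satisfies the required inequalities. By (5.4), we may also assume that $|P_j|<2/m$ along $\gamma_n$ for all $j\le m$. Concatenating the reversed paths, which run from $u_m$ to $u_{m+1}$, gives the desired $(v_t)$. ∎

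**Proof of Theorem B.** The algebra $M$ is a countable direct sum of II₁ factors, infinite factors, and an algebra with diffuse centre. We check the hypothesis of Lemma 5.1 for each kind of summand. Lemma 5.2 covers II₁ factors.

Let $\phi_t(x)=e^{itx}\in L^\infty[0,1]$. By the Riemann–Lebesgue lemma, $\phi_t\to0$ weakly.

If $N$ has diffuse centre, identify the centre with $L^\infty[0,1]$ and take $v_t=\phi_t$ and $\mathcal A=N$. Then $v_t(av_t)^k=\phi_{(k+1)t}a^k\to0$ weakly.

If $N$ is an infinite factor, identify it with $N\bar\otimes B(L^2[0,1])$. Take $v_t=1\otimes\phi_t$, and let $\mathcal A$ be the algebraic tensor product of $N$ with the compact operators. Then $v_t\to0$ weakly, and $av_t\to0$ strongly for $a\in\mathcal A$. This gives (5.1).

Thus $U(M)$ is a countable product of ARs, and so is an AR. It contains $-1$, so (T4) applies. ∎

## 6. Proof of Theorem A

The automorphisms fixing the unit of each summand in $M=M_0\oplus\bigoplus_iM_i$ form a closed subgroup of $\mathrm{Aut}(M)$. This subgroup is the topological product of the automorphism groups of the summands. Inside it, $\mathrm{Int}(M)$ is the product of their inner automorphism groups. Hence
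$$\overline{\mathrm{Int}}(M)=\overline{\mathrm{Int}}(M_0)\times\prod_{i\in I}\mathrm{Int}(M_i).$$

If $M_0$ is abelian or zero, the first factor is trivial. Otherwise it contains the involution $\mathrm{Ad}(2p-1)$ for a noncentral projection $p$. It is then homeomorphic to $\ell_2$, by Corollary 4.2 and (T4).

For a full factor $N$, the open mapping theorem for Polish groups identifies $\mathrm{Int}(N)$ with $U(N)/\mathbb T$. For $N=\mathbb M_n(\mathbb C)$, this is $PU(n)$.

Suppose that $N$ is infinite-dimensional, and fix a normal state $\varphi$. On the open set $O=\{[u]:\varphi(u)\ne0\}$, the map
$$[u]\mapsto\frac{|\varphi(u)|}{\varphi(u)}\,u$$
is a continuous section of $U(N)\to U(N)/\mathbb T$. So this quotient map is a locally trivial principal $\mathbb T$-bundle, and $O$ is homeomorphic to a retract of an open subset of $U(N)$. The translates of $O$ cover $U(N)/\mathbb T$. By Theorem B and (T1), $U(N)/\mathbb T$ is an ANR.

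The homotopy exact sequence shows that $U(N)/\mathbb T$ is a $K(\mathbb Z,2)$. It is not a Lie group, because Lie groups have trivial $\pi_2$. By (T2), it is an $\ell_2$-manifold. The space $\mathbb P$ is also an $\ell_2$-manifold and a $K(\mathbb Z,2)$. The two spaces have the homotopy type of CW complexes, so they are homotopy equivalent. By (T3), they are homeomorphic.

This proves the product formula. It gives
$$\pi_1\big(\overline{\mathrm{Int}}(M)\big)=\prod_{n\ge2}(\mathbb Z/n)^{\nu_n},\qquad \pi_2\big(\overline{\mathrm{Int}}(M)\big)=\mathbb Z^{\nu_\infty}.$$
The implications (1) ⇒ (2) ⇒ (3) ⇒ (4) ⇒ (1) follow. ∎

## 7. The whole automorphism group

We now prove Theorem C. Under its hypothesis, $M=M_0\oplus\ell^\infty(I)$, and every automorphism preserves these two summands. The second summand has no nontrivial approximately inner automorphisms. We may therefore assume that $M=M_0$.

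Put $G=\mathrm{Aut}(M)\subset U(\mathcal H)$ and $X=G/\overline{\mathrm{Int}}(M)$. The quotient map $q:G\to X$ is an open homomorphism of Polish groups. Define
$$d(g,g')=\Big(\sum_k2^{-k}\|g\xi_k-g'\xi_k\|^2\Big)^{1/2},\qquad d^*(g,g')=d(g^{-1},g'^{-1}).$$
These are compatible metrics on $G$, bounded by $2$. The metric $d$ is left invariant, and $d^*(g,g')=d(gg'^{-1},1)$. The sum $d+d^*$ is complete, since $G$ is closed in $U(\mathcal H)$.

Expanding the squares and using Proposition 4.1, we obtain, for fixed $g,g'\in G$,
$$
\begin{aligned}
d(m_{\mathbf h}(\lambda,t)g,\,g')^2&\to\sum_j\lambda_j\,d(h_jg,g')^2,\\
d(m_{\mathbf h}(\lambda,t)g,\,m_{\mathbf h'}(\lambda,t)g')^2&\to\sum_j\lambda_j\,d(h_jg,h_j'g')^2,
\end{aligned}\tag{7.1}
$$
uniformly on each $\Delta_N$.

By a *section* we now mean any map $f:X\to G$ with $q\circ f=\mathrm{id}$, continuous or not. Call $f$ *$(\varepsilon,\varepsilon^*)$-continuous* if each point has a neighbourhood whose image has $d$-diameter at most $\varepsilon$ and $d^*$-diameter at most $\varepsilon^*$.

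**Lemma 7.1.** *Let $f$ be an $(\varepsilon,\varepsilon^*)$-continuous section, and let $\delta>0$. There is a $(13\delta,\,7\varepsilon^*+8\delta)$-continuous section $f'$ such that, for all $x\in X$,*
$$d(f'(x),f(x))\le3\varepsilon+4\delta,\qquad d^*(f'(x),f(x))\le3\varepsilon^*+4\delta.$$
*The same statement holds with the roles of $d$ and $d^*$ interchanged.*

*Proof.* Since $q$ is open and $X$ is separable and metrizable, there are an open cover $(U_i)_{i\ge1}$ of $X$ and elements $g_i\in f(U_i)$ such that:

* $f(U_i)$ has $d$-diameter at most $\varepsilon$ and $d^*$-diameter at most $\varepsilon^*$;
* each $x\in U_i$ has a lift $s_i(x)\in q^{-1}(x)$ with $(d+d^*)(s_i(x),g_i)<\delta$.

The maps $s_i$ need not be continuous. Take a locally finite partition of unity $(\lambda_i)$ subordinate to $(U_i)$, and put $I(x)=\{i:\lambda_i(x)>0\}$.

Suppose that $U_i\cap U_j$ contains a point $y$. Comparing with $f(y)$ gives $d(g_i,g_j)\le2\varepsilon$ and $d^*(g_i,g_j)\le2\varepsilon^*$. The element $h=s_j(y)s_i(y)^{-1}$ lies in $\overline{\mathrm{Int}}(M)$ and satisfies
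$$d(hg_i,g_j)\le d(g_i,s_i(y))+d(s_j(y),g_j)<2\delta,$$
$$d(h,1)=d^*(s_j(y),s_i(y))<2\varepsilon^*+2\delta.$$
By density, we can choose $h_{ji}\in\mathrm{Int}(M)$ with
$$d(h_{ji}g_i,g_j)<2\delta,\qquad d(h_{ji},1)<2\varepsilon^*+2\delta.\tag{7.2}$$
If $U_i\cap U_j=\emptyset$, put $h_{ji}=1$. Let $m_i$ be the map that Proposition 4.1 assigns to the sequence $(h_{ji})_j$.

For $i,j,k\in I(x)$, (7.2) gives
$$d(h_{ji}g_i,h_{jk}g_k)<4\delta,\qquad d(h_{ji}g_i,g_i)<2\varepsilon+2\delta.$$
Locally on $X$, only finitely many indices occur. Hence (7.1) and Lemma 2.1 give a continuous $t:X\to[0,\infty)$ such that the continuous maps $c_i(x)=m_i(\lambda(x),t(x))$ satisfy, for all $i,k\in I(x)$,
$$
\begin{aligned}
d(c_i(x)g_i,c_k(x)g_k)&<5\delta,\\
d(c_i(x)g_i,g_i)&<2\varepsilon+3\delta,\\
d(c_i(x),1)&<2\varepsilon^*+3\delta.
\end{aligned}\tag{7.3}
$$

Define $f'(x)=c_i(x)s_i(x)$, where $i=\min I(x)$. This is a section. Omitting the argument $x$, we have
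$$d(f',f)\le d(s_i,g_i)+d(c_ig_i,g_i)+d(g_i,f)\le3\varepsilon+4\delta,$$
$$d^*(f',f)\le d(c_i,1)+d^*(s_i,g_i)+d^*(g_i,f)\le3\varepsilon^*+4\delta.$$
The second inequality shows that each $f'(U_j)$ has $d^*$-diameter at most $7\varepsilon^*+8\delta$.

On the open set $\{\lambda_k>0\}$, the first line of (7.3) gives $d(f'(x),c_k(x)g_k)<6\delta$. These open sets cover $X$, and $c_k$ is continuous. Hence each point has a neighbourhood whose image under $f'$ has $d$-diameter at most $13\delta$.

Finally, because $q$ is a homomorphism, $\check f(x)=f(x^{-1})^{-1}$ is a section whenever $f$ is. The involution $f\mapsto\check f$ interchanges the roles of $d$ and $d^*$, which proves the last assertion. ∎

**Proof of Theorem C.** Let $f$ be an $(\varepsilon,\varepsilon)$-continuous section, and put $\delta=\varepsilon/200$. Lemma 7.1 gives a $(13\delta,8\varepsilon)$-continuous section $f'$ within $4\varepsilon$ of $f$ in both metrics. Applying the interchanged statement to $f'$ gives a $(99\delta,13\delta)$-continuous section $f''$ within $25\varepsilon$ of $f'$ in both metrics. Thus $f''$ is $(\varepsilon/2,\varepsilon/2)$-continuous and lies within $29\varepsilon$ of $f$.

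Every section is $(2,2)$-continuous. Starting from any section and iterating, we obtain $(2^{1-n},2^{1-n})$-continuous sections $f_n$ that are uniformly Cauchy for the complete metric $d+d^*$. Their limit $\sigma$ is a section, because the fibres of $q$ are closed. It has zero oscillation at every point, so it is continuous.

The map $(x,h)\mapsto\sigma(x)h$ is a homeomorphism $X\times\overline{\mathrm{Int}}(M)\to G$, with inverse $g\mapsto(q(g),\sigma(q(g))^{-1}g)$. Since $\overline{\mathrm{Int}}(M)$ is contractible, $q$ is a homotopy equivalence. ∎

**Proof of Corollary D.** An injective factor not of type I is strongly stable, hence non-full. By Theorems A and C, $\mathrm{Aut}(M)$ is homeomorphic to $\ell_2\times X$, where $X=\mathrm{Aut}(M)/\overline{\mathrm{Int}}(M)$.

The group $X$ is trivial in type II₁. In type II$_\infty$, the trace-scaling module identifies it with $\mathbb R_{>0}$ [C2], and $\ell_2\times\mathbb R_{>0}$ is homeomorphic to $\ell_2$.

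In type III, the module homomorphism $\mathrm{Aut}(M)\to\mathrm{Aut}(F^M)$ is continuous [CT], has kernel $\overline{\mathrm{Int}}(M)$ [KST], and is surjective [ST]. The open mapping theorem gives $X\cong\mathrm{Aut}(F^M)$. This group is trivial in type III₁ and is a circle in type III$_\lambda$ for $0<\lambda<1$. ∎

**Remark.** The hypothesis of Theorem C cannot simply be dropped. For the free group factor $N=L(\mathbb F_\infty)$, the group $\mathrm{Aut}(N)$ is contractible, whereas $\mathrm{Int}(N)$ is not [O, Remark 8]. A continuous cross section would make $\mathrm{Int}(N)$ a retract of $\mathrm{Aut}(N)$.
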